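\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}

\title[Miao--Tam metrics with harmonic Weyl tensor]{A Jacobi field proof of the classification of Miao--Tam critical metrics with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baltazar, Batista and Bezerra classified the critical metrics of the volume functional with harmonic Weyl tensor on compact manifolds with boundary. We give a short, self-contained proof and remove their assumption on the first Dirichlet eigenvalue. The Jacobi fields of the normal exponential map of the boundary satisfy an equation $J'''=\alpha J'$ with a scalar coefficient, and one contraction shows that $J'(0)$ and $J''(0)$ are fixed multiples of $J(0)$. Hence the metric is a warped product.
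\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with nonempty smooth boundary and scalar curvature $R$. The triple $(M,g,f)$ is a \emph{Miao--Tam critical metric} if $f$ is smooth and
\begin{equation}\label{MT}
-(\Delta f)g+\nabla^2f-f\Ric=g,\qquad f|_{\partial M}=0.
\end{equation}
This is the critical point equation for volume among metrics with prescribed constant scalar curvature and prescribed boundary metric \cite{MT1}.

As usual, \emph{harmonic Weyl tensor} means that the Cotton tensor vanishes, that is, $\Ric-\frac{R}{2(n-1)}g$ is a Codazzi tensor. For $n\ge4$ this is equivalent to $\operatorname{div}W=0$. For $n=3$, where $W\equiv0$, the Cotton condition is the one meant here, and it is the one used in \cite[\S4]{BBB}.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ be a Miao--Tam critical metric with harmonic Weyl tensor. Then $k=\frac{R}{n(n-1)}$ is constant, and the following hold.
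\begin{enumerate}
\item[(i)] If $\partial M$ is disconnected, it has exactly two components, and $(M,g)$ is isometric to $(I\times N,\,ds^2+r^2h)$. Here $I$ is a compact interval containing $0$, $(N,h)$ is a closed manifold with $\Ric_h=(n-2)\kappa_0h$, and $r$ is a positive function on $I$ with $r'(0)=0$ and
\[
r''+kr=ar^{1-n},\qquad (r')^2+kr^2+\frac{2a}{n-2}r^{2-n}=\kappa_0,
\]
for constants $a>0$ and $\kappa_0$.
\item[(ii)] If $\partial M$ is connected, then $(M,g)$ is either isometric to a geodesic ball in a simply connected space form $\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$, or is covered by a warped product as in \textup{(i)} with covering group $\mathbb Z_2$.
\end{enumerate}
\end{theorem}

In particular, if $M$ is simply connected and $\partial M$ is connected, then $M$ is a geodesic ball. This contains \cite[Corollary 1]{BBB}.

\subsection*{Previous results}
Miao and Tam \cite{MT2} treated Einstein and locally conformally flat critical metrics, and constructed the warped examples. Baltazar and Ribeiro \cite{BR1} treated parallel Ricci tensor. For simply connected $4$-manifolds with round boundary, rigidity of balls was proved by Barros, Di\'ogenes and Ribeiro \cite{BDR} in the Bach-flat case, and by Kim and Shin \cite{KS} for harmonic curvature. The local analysis of \cite{KS} was extended to higher dimensions for the vacuum static equation, the homogeneous version of \eqref{MT}, by Li \cite{Li} and Kim \cite{Kim}.

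Theorem~\ref{main} is due to Baltazar, Batista and Bezerra \cite[Theorem 1]{BBB}, under the additional assumption that the first Dirichlet eigenvalue of $(n-1)\Delta+R$ is nonnegative. Theirs is the only proof in all dimensions known to me. It adapts a method of Yun, Chang and Hwang \cite{YCH} and has four stages.
\begin{enumerate}
\item A Bochner formula from \cite{BR2} and several cubic curvature identities give $W(\cdot,\nabla f,\cdot,\nabla f)=0$ on $\partial M$.
\item A limiting argument and Stokes' theorem extend this to a collar,\footnote{In the arXiv version, the collar is chosen depending on a parameter $\zeta$, which is then sent to $0$ with the collar held fixed. That step needs further justification. Nothing like it occurs below.} and real analyticity extends it to $M$.
\item The metric is then Bach-flat, and the level set analysis of \cite{BDR} gives a local splitting.
\item The global arguments of \cite[\S4]{MT2} finish the classification.
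\end{enumerate}

\subsection*{What is new}
We replace the first three stages by one contraction at the boundary (Lemma~\ref{bdry}) and uniqueness for one linear ODE (Proposition~\ref{warp}). We replace the fourth by a direct covering argument, given in full. The proof uses only textbook Riemannian geometry. It needs no Weyl or Bach tensor computations, Bochner formula, integration over $M$, maximum principle, analyticity, or earlier classification theorem. It also needs no assumption on the Dirichlet spectrum or on the sign of $f$, so the statement is stronger than that of \cite{BBB}.

Some ingredients are known, and we reprove them. Identities \eqref{curv} and \eqref{radial} are standard; see \cite[\S2.2]{KS}. The equations for $r$ in Theorem~\ref{main} go back to Kobayashi \cite{Ko} and to \cite[Proposition 3.1]{MT2}. The recognition of the ball is an argument of Obata type \cite{Ob}; compare \cite[\S2]{MT2}.

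\section{Two lemmas}

The divergence of \eqref{MT} is $f\,dR=0$. By \eqref{MT}, $f$ cannot vanish on an open set, so $R$ is constant. Regard $\Ric$ as an endomorphism and put
\[
u=(n-1)f,\qquad A=\Ric-nk\,\mathrm{Id},\qquad\text{so that}\quad \tr A=-nk.
\]
After eliminating $\Delta f$ by the trace of \eqref{MT}, our hypotheses read
\begin{gather}
\nabla_X\nabla u=uAX-X,\qquad u|_{\partial M}=0,\label{hess}\\
(\nabla_XA)Y=(\nabla_YA)X.\label{cod}
\end{gather}
Write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $(e_i)$ be an orthonormal basis. By \eqref{cod} and the contracted Bianchi identities,
\begin{equation}\label{div}
\sum_i(\nabla_{e_i}\Rm)(e_i,Y)=0,\qquad \sum_i(\nabla_{e_i}A)e_i=0.
\end{equation}
Differentiating \eqref{hess}, skew-symmetrizing and using \eqref{cod} gives
\begin{equation}\label{curv}
\Rm(X,Y)\nabla u=X(u)\,AY-Y(u)\,AX.
\end{equation}

\begin{lemma}\label{bdry}
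On $\partial M$ we have $\nabla u\ne0$ and $\nabla_{\nabla u}A=n(A+k\,\mathrm{Id})$.
\end{lemma}

\begin{proof}
On $\partial M$ we have $\nabla^2u=-g$. If $\nabla u$ vanished at a boundary point, a unit speed curve $c$ in $\partial M$ through that point would satisfy $0=(u\circ c)''=-1$ there. So $\nabla u\neq 0$.

Differentiate \eqref{curv} in a direction $Z$ and evaluate on $\partial M$, where $\nabla_Z\nabla u=-Z$:
\begin{align*}
(\nabla_Z\Rm)(X,Y)\nabla u-\Rm(X,Y)Z
={}&-\langle Z,X\rangle AY+\langle Z,Y\rangle AX\\
&+X(u)(\nabla_ZA)Y-Y(u)(\nabla_ZA)X.
\end{align*}
Set $X=Z=e_i$ and sum. By \eqref{div},
\[
\Ric(Y)=-(n-1)AY+(\nabla_{\nabla u}A)Y.
\]
Since $\Ric=A+nk\,\mathrm{Id}$, this is the claim.
\end{proof}

Where $\nabla u\ne0$, let $\nu=\pm\nabla u/|\nabla u|$. Taking $Y=\nu$ in \eqref{curv} gives the first of the relations
\begin{equation}\label{radial}
\Rm(X,\nu)\nu=-AX\quad(X\perp\nu),\qquad A\nu=\alpha\nu,\quad\text{where }\alpha=\langle A\nu,\nu\rangle.
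\end{equation}
The second follows because, by the first, the symmetric operator $A$ preserves $\nu^\perp$. Now \eqref{hess} shows that $\nabla_\nu\nabla u$ is a multiple of $\nu$. Hence $\nabla_\nu\nu=0$: the gradient lines of $u$ are geodesics. The next lemma lets us follow them from a level hypersurface, even a critical one.

\begin{lemma}\label{collar}
Let $S$ be either a component of $\partial M$ with its inward unit normal, or a closed connected hypersurface immersed in the interior of $M$ with a unit normal. Let $s\ge0$ be arclength along the normal geodesics. Suppose that $u$ is constant on $S$, and that either
\begin{enumerate}
\item[(a)] $\partial_su\ne0$ everywhere on $S$, or
\item[(b)] $\partial_su=0$ and $\partial_s^2u\ne0$ everywhere on $S$.
\end{enumerate}
Then, for small $s>0$, $u$ depends only on $s$ and $\partial_su\ne0$.
\end{lemma}

\begin{proof}
Work on $[0,\varepsilon)\times S$, with $g$ and $u$ pulled back by the normal exponential map. In case (a) put $Z=\nabla u$. In case (b), $\nabla u$ vanishes on $S$, so $Z=\nabla u/s$ extends smoothly to $s=0$. There $Z=\nabla_{\partial_s}\nabla u=(\partial_s^2u)\partial_s$, because the Hessian is symmetric and annihilates $TS$.

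In both cases a choice of sign makes $\nu=\pm Z/|Z|$ a smooth unit field near $S$ that equals $\partial_s$ on $S$. It satisfies $\nabla_\nu\nu=0$ for $s>0$, and hence also for $s=0$. Its integral curves from $S$ are therefore the normal geodesics, so $\nu=\partial_s$. Thus $\nabla u$ is a nonzero multiple of $\partial_s$ for small $s>0$.
\end{proof}

\section{The Jacobi fields}

Fix a component $\Sigma$ of $\partial M$, with induced metric $h$. For $x\in\Sigma$, let $\gamma_x$ be the inward unit speed normal geodesic, and put $\Phi(t,x)=\gamma_x(t)$. To have $\Phi$ defined for all $t$, regard $M$ as a domain in a closed Riemannian $n$-manifold. No equation is assumed outside $M$.

Let $T\in(0,\infty]$ be maximal with the following two properties:
\begin{itemize}
\item $\Phi$ restricts to an immersion of $[0,T)\times\Sigma$ into $M$;
\item on this set $u\circ\Phi$ is a function $u(t)$ of $t$ alone, and $u'\ne0$ on a dense subset of $[0,T)$.
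\end{itemize}
Lemmas~\ref{bdry} and \ref{collar}(a) show that such a $T>0$ exists. We pull all tensors back to $[0,T)\times\Sigma$.

\begin{proposition}\label{warp}
On $[0,T)\times\Sigma$ we have $\Phi^*g=dt^2+r(t)^2h$ with $r>0$, and $A=(r''/r)\,\mathrm{Id}$ on $T\Sigma$. There are constants $a$ and $\kappa_0$ such that $\Ric_h=(n-2)\kappa_0h$ and
\begin{gather}
r''+kr=ar^{1-n},\qquad (r')^2+kr^2+\frac{2a}{n-2}r^{2-n}=\kappa_0,\label{r}\\
u'r'=ur''-r,\qquad (u'/r)'=-na\,u\,r^{-n-1}.\label{u}
\end{gather}
\end{proposition}

\begin{proof}
By the Gauss lemma, $\nu=\partial_t$ is a unit normal to the slices, so $\nabla u=u'\nu$. Thus \eqref{radial} holds on a dense set, and hence everywhere.

Let $J$ be a local vector field on $\Sigma$, extended independently of $t$. It is a Jacobi field along each $\gamma_x$. It commutes with $\nu$, so $J':=\nabla_\nu J=\nabla_J\nu$. By \eqref{radial}, the Jacobi equation is
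\[
J''=AJ.
\]
The Codazzi equation \eqref{cod} now gives
\[
J'''=\nabla_\nu(AJ)=\nabla_J(A\nu)=J(\alpha)\,\nu+\alpha J'.
\]
Since $J\perp\nu$ and $\nabla_\nu\nu=0$, both $J'$ and $J'''$ are orthogonal to $\nu$. So $J(\alpha)=0$. Therefore $\alpha$ depends only on $t$, and
\begin{equation}\label{key}
J'''=\alpha(t)\,J'.
\end{equation}

Next we find the initial data. In the directions $J$ and $\nu$, equation \eqref{hess} reads
\begin{equation}\label{hessJ}
u'J'=uJ''-J,\qquad u''=\alpha u-1.
\end{equation}
At $t=0$ we thus have $u'J'=-J$. Using \eqref{key} and Lemma~\ref{bdry}, still at $t=0$,
\[
-\alpha J=u'J'''=(\nabla_{\nabla u}A)J+A(u'J')=(n-1)AJ+nkJ.
\]
Hence
\[
J'(0)=-\frac1{u'(0)}\,J(0),\qquad J''(0)=-\frac{\alpha(0)+nk}{n-1}\,J(0).
\]
These two coefficients depend on neither $x$ nor $J$. Let $r$ solve the linear equation $r'''=\alpha r'$ with $r(0)=1$ and with these coefficients as $r'(0)$ and $r''(0)$. Uniqueness for \eqref{key} gives
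\begin{equation}\label{J}
J(t)=r(t)\,P_tJ(0),
\end{equation}
where $P_t$ is parallel transport along $\gamma_x$. So $\Phi^*g=dt^2+r^2h$ and $AJ=(r''/r)J$. Also $r>0$, since $\Phi$ is an immersion.

It remains to derive \eqref{r} and \eqref{u}. From $\tr A=-nk$ we get $\alpha=-nk-(n-1)r''/r$. Therefore
\[
(r^{n-1}r''+kr^n)'=r^{n-1}(r'''-\alpha r')=0,
\]
which gives the first equation in \eqref{r}. From \eqref{hessJ} we get $u'r'=ur''-r$, and then
\[
ru''-r'u'=u(\alpha r-r'')=-na\,u\,r^{1-n}.
\]
This proves \eqref{u}. Finally, on $T\Sigma$ the Ricci form of a warped product is $\Ric_h-(rr''+(n-2)(r')^2)h$; see \cite[Corollary 7.43]{ON}. Here it also equals $(r''/r+nk)r^2h$. Eliminating $r''$, we obtain
\[
\Ric_h=(n-2)\Big((r')^2+kr^2+\frac{2a}{n-2}r^{2-n}\Big)h.
\]
The left side is independent of $t$, so the bracket is a constant $\kappa_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

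We use two standard consequences of the inverse function theorem. An immersion $F$ of an $n$-manifold $Q$ into $M$ sends interior points to interior points. If moreover $Q$ is compact and $F(\partial Q)\subset\partial M$, then $F$ is a proper local diffeomorphism of manifolds with boundary, and hence a finite covering of $M$.

First, $T$ is finite. Otherwise take $t>\operatorname{diam}M$ and $x\in\Sigma$. A shortest path from $\Phi(t,x)$ to $\partial M$ is a geodesic of length $\ell<t$. It lifts to a geodesic from $(t,x)$, because the lift is confined to the compact slab $[t-\ell,t+\ell]\times\Sigma$. But $\Phi$ maps this slab into the interior of $M$, a contradiction.

So $\Phi$ maps $[0,T]\times\Sigma$ into $M$. The functions $u$ and, by \eqref{J}, $r$ extend smoothly to $t=T$, and \eqref{J} holds there too. There are two cases.

\subsection*{Case 1: $r(T)=0$}
The eigenvalue $r''/r=ar^{-n}-k$ of $A$ is bounded, so $a=0$. Hence $r(t)=c\,\sn_k(T-t)$ for some $c>0$, where $\sn_k$ solves $y''+ky=0$, $y(0)=0$, $y'(0)=1$.

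By \eqref{J}, the map $\Phi(T,\cdot)$ has zero differential, so its image is a point $p$. Define $\theta(x)=-\gamma_x'(T)$, a point of the unit sphere $\mathbb S^{n-1}$ in the tangent space at $p$. Then
\begin{equation}\label{polar}
\exp_p(\rho\,\theta(x))=\Phi(T-\rho,x),\qquad 0\le\rho\le T.
\end{equation}
Taking $\rho=T$ shows that $\theta:\Sigma\to\mathbb S^{n-1}$ is an injective immersion, and hence a diffeomorphism. For fixed $\rho$, the map \eqref{polar} pulls $g$ back to $c^2\sn_k^2(\rho)\,h$. Dividing by $\rho^2$ and letting $\rho\to0$ gives $\theta^*g_{\mathbb S^{n-1}}=c^2h$. So on the closed ball $B$ of radius $T$ in the tangent space at $p$,
\[
\exp_p^*g=d\rho^2+\sn_k^2(\rho)\,g_{\mathbb S^{n-1}},\qquad \sn_k>0\ \text{ on }(0,T].
\]
With this metric, $B$ is a geodesic ball in the simply connected space form of curvature $k$. The immersion $\exp_p:B\to M$ maps $\partial B$ bijectively onto $\Sigma$. It is therefore a one-sheeted covering, and so an isometry.

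\subsection*{Case 2: $r(T)>0$}
Now $\Phi$ is an immersion on $Q=[0,T]\times\Sigma$, and \eqref{r} and \eqref{u} hold on $[0,T]$. Let $\Sigma'=\Phi(\{T\}\times\Sigma)$.

\smallskip\noindent\emph{The far end $\Sigma'$ lies in $\partial M$.}
We first check that $u'(T)=0$ implies $u''(T)\ne0$. If $u'(T)=0$, the first equation in \eqref{u} gives $u(T)\ne0$. Also $a\ne0$, since otherwise $u'/r$ would be the nonzero constant $u'(0)$. The second equation in \eqref{u} then gives $u''(T)\ne0$.

Thus, if $\Sigma'$ lay in the interior of $M$, Lemma~\ref{collar} would apply to the immersion $\Phi(T,\cdot)$, contradicting the maximality of $T$. So $\Sigma'$ meets $\partial M$, and $u(T)=0$. Since $\nabla u\ne0$ on $\partial M$, the boundary is open and closed in the zero set of $u$. As $\Sigma'$ is connected, $\Sigma'\subset\partial M$.

\smallskip\noindent\emph{The cylinder $Q$ has the form described in \textup{(i)}.}
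Let $b\in(0,T]$ be the first positive zero of $u(t)$. At $0$ and at $b$ we have $u'r'=-r<0$, so both zeros are simple. Hence $u'(0)$ has the sign of $u$ on $(0,b)$, and $u'(b)$ has the opposite sign. By \eqref{u},
\[
\frac{u'(0)}{r(0)}-\frac{u'(b)}{r(b)}=na\int_0^b u\,r^{-n-1}\,dt,
\]
so $a>0$. Moreover $r'(0)$ and $r'(b)$ have opposite signs, so $r'(t_0)=0$ for some $t_0\in(0,b)$. With $s=t-t_0$ and $N=\Sigma$, Proposition~\ref{warp} gives all the properties listed in (i).

\smallskip\noindent\emph{Counting sheets.}
Since $\Phi(\partial Q)\subset\partial M$, the map $\Phi:Q\to M$ is a Riemannian covering. In particular $\Sigma'$ is a component of $\partial M$, and $\partial M=\Sigma\cup\Sigma'$. The fibre over $x\in\Sigma$ consists of $(0,x)$ and the points $(T,y)$ with $\gamma_y(T)=x$. Such a $\gamma_y$ meets $\partial M$ orthogonally at $x$, so it is $\gamma_x$ reversed, and $y=\gamma_x(T)$. There is thus at most one such $y$.

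If $\Sigma'\ne\Sigma$, there is none. Then $\Phi$ is an isometry and $\partial M$ has exactly two components. If $\Sigma'=\Sigma$, there is exactly one. Then $\partial M$ is connected and $\Phi$ is a two-sheeted covering, whose covering group is $\mathbb Z_2$.

\smallskip
Together with Case 1, in which $\partial M$ is connected, this proves (i) and (ii). \qed

\end{document}
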